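\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\newcommand\ra{\rightarrow}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{qn}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\subjclass[2010]{20C20 (20G15)}
\keywords{K\"ulshammer's question; maximal unipotent subgroups; conjugacy classes; bad primes}

\title[Homomorphisms with prescribed restriction]
{Homomorphisms of algebraic groups with prescribed restriction to a maximal unipotent subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a linear algebraic group over an algebraically closed field of characteristic $p\geq 0$, with maximal unipotent subgroup $U$. Lond and Martin proved that if $H$ is connected and $H/R_u(H)$ is semisimple, then a homomorphism from $H$ to any linear algebraic group $G$ is determined up to conjugacy by its restriction to $U$. We show that this conclusion holds if and only if $H^0/R_u(H)$ is semisimple and $H/H^0$ is a $p$-group. It holds up to finitely many conjugacy classes if and only if $H^0/R_u(H)$ is semisimple and $H/H^0$ has a normal Sylow $p$-subgroup.

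We also find all connected reductive groups $G$ for which K\"ulshammer's finiteness question has a positive answer for every finite $H$. They are those for which $p$ is good for each simple factor, except that factors of type $B_2$ are allowed when $p=2$ and factors of type $G_2$ are allowed when $p=3$. In particular, we construct counterexamples in odd characteristic, and we settle the one case of rank 2 left open by Lond and Martin.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ and $H$ be linear algebraic groups over an algebraically closed field $k$ of characteristic $p\geq 0$. We write $\Hom(H,G)$ for the set of homomorphisms of algebraic groups from $H$ to $G$, and we call its elements \emph{representations}. The group $G$ acts on this set by conjugation. How much of a representation can be recovered from its restriction to a maximal unipotent subgroup of $H$? Lond and Martin showed that the restriction determines the conjugacy class when $H$ is connected and its quotient by the unipotent radical $R_u(H)$ is semisimple \cite[Thm.~1.2]{LM}. Our main result gives the exact scope of their theorem, and of the weaker statement in which finitely many classes are allowed.

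\begin{thm}
\label{thm:main}
Let $H$ be any linear algebraic group and let $U$ be a maximal unipotent subgroup of $H$.

{\rm (a)} The following are equivalent.
\begin{itemize}
\item[(i)] For every $G$, any $\rho_1,\rho_2\in\Hom(H,G)$ with $\rho_1|_U=\rho_2|_U$ are $G$-conjugate.
\item[(ii)] $H^0/R_u(H)$ is semisimple and $H/H^0$ is a $p$-group.
\end{itemize}
When these hold, the conjugating element can be chosen in $C_G(\rho_1(U))^0$.

{\rm (b)} The following are equivalent.
\begin{itemize}
\item[(i)] For every $G$ and every $\sigma\in\Hom(U,G)$, the representations $\rho\in\Hom(H,G)$ with $\rho|_U=\sigma$ lie in finitely many $G$-conjugacy classes.
\item[(ii)] $H^0/R_u(H)$ is semisimple and $H/H^0$ has a normal Sylow $p$-subgroup.
\end{itemize}
\end{thm}

\noindent (When $p=0$, $p$-groups and Sylow $p$-subgroups are understood to be trivial.)

For connected $H$, our argument shows that a much smaller subgroup than $U$ is enough.

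\begin{thm}
\label{thm:parabolic}
Let $H$ be connected with $H/R_u(H)$ semisimple. Let $Q$ be a parabolic subgroup of $H$ whose image in $H/R_u(H)$ contains no simple factor. If $\rho_1,\rho_2\in\Hom(H,G)$ agree on $R_u(Q)$, then they are conjugate under $C_G(\rho_1(R_u(Q)))^0$.
\end{thm}

\noindent The theorem of Lond and Martin corresponds to the case when $Q$ is a Borel subgroup. For $H=\SL_n(k)$, for instance, we need agreement only on an abelian subgroup of dimension $n-1$, whereas $\dim U=n(n-1)/2$.

There is also a version for subgroups. Its second assertion is \cite[Thm.~1.1]{LM} when the groups are connected.

\begin{thm}
\label{thm:subgp}
Let $H$ be a subgroup of $G$ such that $H^0/R_u(H)$ is semisimple and $H/H^0$ is a $p$-group, and let $U$ be a maximal unipotent subgroup of $H$. If $U\leq M\leq G$ and $H$ normalises $R_u(M)$, then $M$ contains a $G$-conjugate of $H$. In particular, two such subgroups $H_1$ and $H_2$ which share both their unipotent radical and a maximal unipotent subgroup $U$ are $N_G(U)$-conjugate.
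\end{thm}

The finiteness condition in Theorem~\ref{thm:main}(b) comes from K\"ulshammer's work on Donovan's conjecture \cite[Sec.~2]{kuls}. There $H$ is finite, so $U$ is a Sylow $p$-subgroup. The following form of his question is \cite[Question~1.3]{LM}.

\begin{qn}
\label{qn:K}
Given $G$ and $H$, does restriction to $U$ induce a map with finite fibres from $\Hom(H,G)/G$ to $\Hom(U,G)/G$?
\end{qn}

\noindent As in \cite{LM}, we call $(G,H)$ a \emph{K\"ulshammer pair} if the answer is yes, and we say that $G$ has the \emph{K\"ulshammer property} if the answer is yes for all $H$ with $H^0/R_u(H)$ semisimple.

For finite $H$, the answer is yes if $G=\GL_n(k)$ \cite{kuls} and, by a theorem of Slodowy, if $G$ is connected and reductive and $p$ is good for $G$ \cite[I.5, Thm.~3]{slodowy}. Cram found a counterexample with $G^0$ unipotent \cite{cram}. Bate, Martin and R\"ohrle found one with $G$ simple of type $G_2$ \cite{BMR_kuls}, and Uchiyama found others in types $E$ and $D_4$ \cite{uchiyamaE}, \cite{uchiyamaD}. All of these examples have $p=2$. The problem of finding examples in odd characteristic, for reductive or for non-reductive $G$, is raised in \cite[Sec.~2]{BMR_kuls}. Lond and Martin proved that (ii) implies (i) in Theorem~\ref{thm:main}(b) when $H$ is connected, when $p=0$, and when $U$ is normal in $H$ \cite[Thms.~1.2, 1.5 and 4.6]{LM}. They also proved the K\"ulshammer property for semisimple groups of rank at most 2, apart from type $G_2$ with $p=2$ or $3$; they left the case $p=3$ open \cite[Sec.~7]{LM}.

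Theorem~\ref{thm:main}(b) tells us which $H$ form a K\"ulshammer pair with every $G$. We can also fix a connected reductive $G$ and let $H$ vary.

\begin{thm}
\label{thm:reductive}
Let $G$ be connected and reductive, and let $p>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $G$ has the K\"ulshammer property.
\item[(ii)] $(G,H)$ is a K\"ulshammer pair for every finite group $H$.
\item[(iii)] For each simple factor $G_1$ of $G$, either $p$ is good for $G_1$, or $p=2$ and $G_1$ has type $B_2$, or $p=3$ and $G_1$ has type $G_2$.
\end{itemize}
If these fail, then there is a counterexample to {\rm (ii)} of the form $H=(N\rtimes C_p)\times C_p$, with $N$ abelian of order prime to $p$.
\end{thm}

\noindent Thus the simple groups without the K\"ulshammer property are those of any type other than $A_n$ and $B_2$ when $p=2$, those of type $F_4$, $E_6$, $E_7$ or $E_8$ when $p=3$, and those of type $E_8$ when $p=5$.

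The conjugacy statements all come from one fixed point result, in which a limit along a sum of coroots turns a $U$-fixed point of an affine variety into an $H$-fixed point. The necessity of a normal Sylow subgroup is proved with a group of units in a truncated free algebra. Our reductive counterexamples are modelled on those of \cite{BMR_kuls} and \cite{uchiyamaD}. The commutator calculation used there is special to characteristic 2. For odd $p$ we replace it with a degeneration argument, which uses the known dimensions of three unipotent classes.

Section~\ref{sec:prelim} collects background material, and Section~\ref{sec:fixed} contains the fixed point result. Theorems~\ref{thm:main}--\ref{thm:subgp} are proved in Section~\ref{sec:mainproof}. We construct the reductive counterexamples in Section~\ref{sec:bad}. In Section~\ref{sec:G2} we treat $G_2$ in characteristic 3 and finish the proof of Theorem~\ref{thm:reductive}.

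\section{Preliminaries}
\label{sec:prelim}

Algebraic groups are linear and are identified with their groups of $k$-points, and subgroups are closed. Semisimple groups are connected and may be trivial. We write $C_m$ for the cyclic group of order $m$, $g\cdot\rho$ for the conjugate of a representation $\rho$ by $g$, and $X^H$ for the set of fixed points of $H$ on $X$. If $\alpha$ is a root of a reductive group, then $U_\alpha$ is its root group, $\alpha^\vee$ is its coroot and $G_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$. The bad primes for a simple group are 2 in all types but $A$, 3 in the exceptional types, and 5 in type $E_8$. All other primes are good.

We use the following known results.

\begin{prop}[{\cite[Sec.~2 and Prop.~3.2]{LM}}]
\label{prop:maxunipt}
Maximal unipotent subgroups of $H$ exist and form a single conjugacy class. If $U$ is one of them, then $U^0$ is the unipotent radical of a Borel subgroup of $H^0$, and the image of $U$ in $H/H^0$ is a Sylow $p$-subgroup.
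\end{prop}

\begin{thm}
\label{thm:finite}
Let $F$ be a finite group.
\begin{itemize}
\item[(a)] {\rm (\cite[I.4, Thm.~2]{slodowy}, \cite[Lem.~4.8]{LM})} If $|F|$ is invertible in $k$, then $\Hom(F,G)/G$ is finite for every $G$.
\item[(b)] {\rm (\cite[Cor.~3.8]{BMR})} If $G$ is connected and reductive, then the representations of $F$ with image in no proper parabolic subgroup of $G$ form finitely many conjugacy classes.
\end{itemize}
\end{thm}

\begin{prop}[{\cite[Prop.~4.4 and Rem.~4.5]{LM}}]
\label{prop:tofinite}
Let $p>0$. If $(G,F)$ is a K\"ulshammer pair for all finite groups $F$, then $G$ has the K\"ulshammer property.
\end{prop}

For a cocharacter $\lambda$ of a connected reductive group $G$, let $P_\lambda$ be the parabolic subgroup consisting of those $g$ for which $\lim_{t\to 0}\lambda(t)g\lambda(t)^{-1}$ exists.

\begin{thm}[{\cite[Thm.~3.3]{BMRT}}]
\label{thm:Ruconj}
Let a connected reductive group $G$ act on an affine variety $X$, let $x\in X$ and let $\lambda$ be a cocharacter of $G$. If $\lim_{t\to 0}\lambda(t)\cdot x$ exists and lies in $G\cdot x$, then it lies in $R_u(P_\lambda)\cdot x$.
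\end{thm}

The next two lemmas let us move between a reductive group, its central quotients and its Levi subgroups.

\begin{lem}
\label{lem:central}
Let $\eta\colon G_1\ra G_2$ be a surjective homomorphism of connected reductive groups with central kernel, and let $F$ be finite. Then the map $\Hom(F,G_1)/G_1\ra\Hom(F,G_2)/G_2$ has finite fibres.
\end{lem}

\begin{proof}
If $\eta\circ\rho$ and $\eta\circ\rho'$ are conjugate, then we can make them equal by conjugating $\rho'$. Then $\rho'$ differs from $\rho$ by an element of $\Hom(F,\ker\eta)$. This set is finite because $\ker\eta$ lies in a torus.
\end{proof}

\begin{lem}
\label{lem:Levi}
Let $p>0$, let $S$ be a torus in $G$ and set $L=C_G(S)$. There is an integer $n$ prime to $p$ such that $N=\{s\in S\mid s^n=1\}$ satisfies $C_G(N)=L$. For any finite group $F$, extending representations by the inclusion of $N$ gives an injection $\Hom(F,L)/L\ra\Hom(F\times N,G)/G$.
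\end{lem}

\begin{proof}
As $n$ varies, the groups $N$ form a directed family with dense union in $S$. Hence it suffices to choose $n$ with $C_G(N)$ minimal. For the second assertion, an element that conjugates one extended representation to another centralises $N$, so it lies in $L$.
\end{proof}

\section{Fixed points of unipotent subgroups}
\label{sec:fixed}

In this section we assume that $\ovl H:=H^0/R_u(H)$ is semisimple. Let $U$ be a maximal unipotent subgroup of $H$. Then $B:=N_{H^0}(U^0)$ is a Borel subgroup of $H^0$ with unipotent radical $U^0$. Fix a maximal torus $T$ of $B$ and identify it with its isomorphic image in $\ovl H$.

Given a set $\Psi$ of positive roots of $\ovl H$, let $U_\Psi$ be the preimage in $H^0$ of $\langle U_\alpha\mid\alpha\in\Psi\rangle$, and define a cocharacter of $T$ by
$$ \lambda_\Psi=\sum_{\alpha\in\Psi}\alpha^\vee. $$
We call $\Psi$ \emph{generating} if the groups $G_\alpha$ for $\alpha\in\Psi$ generate $\ovl H$. Conditions of this kind are familiar from the theory of epimorphic subgroups \cite{BB}.

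\begin{prop}
\label{prop:limit}
Let $\Psi$ be generating, let $X$ be an affine $H$-variety and let $x\in X^{U_\Psi}$. Then $\lim_{t\to 0}\lambda_\Psi(t)\cdot x$ exists and is fixed by $H^0$.
\end{prop}

\begin{proof}
Embed $X$ as a closed $H$-stable subvariety of a finite-dimensional $H$-module $E$. The space $E^{U_\Psi}$ is a $T$-stable subspace of the $\ovl H$-module $E^{R_u(H)}$. So we can write $x=\sum_\chi x_\chi$, where each $x_\chi$ is a nonzero vector of weight $\chi$ fixed by $U_\Psi$. For $\alpha\in\Psi$, the vector $x_\chi$ is a highest weight vector for $G_\alpha$, so $\langle\chi,\alpha^\vee\rangle\geq 0$. Hence $\langle\chi,\lambda_\Psi\rangle\geq 0$, with equality only if $\langle\chi,\alpha^\vee\rangle=0$ for every $\alpha\in\Psi$.

The limit therefore exists, and it is the sum of those $x_\chi$ for which equality holds. For $\alpha\in\Psi$, such a vector is fixed by the Borel subgroup $\alpha^\vee(k^*)U_\alpha$ of $G_\alpha$. It is then fixed by $G_\alpha$, since every morphism from the projective line to $E$ is constant. As $\Psi$ is generating, it is fixed by $\ovl H$.
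\end{proof}

\begin{cor}
\label{cor:fixed}
Suppose $H/H^0$ is a $p$-group, and let $X$ be an affine $H$-variety. Then every connected component of $X^U$ meets $X^H$.
\end{cor}

\begin{proof}
Let $\Psi$ be the set of all positive roots, so that $U_\Psi=U^0$, and put $\lambda=\lambda_\Psi$. The group $U$ normalises $B$, and the maximal tori of $B$ are $U^0$-conjugate, so $U=U^0N_U(T)$. By Proposition~\ref{prop:maxunipt} we have $H=H^0U=H^0N_U(T)$. Now $N_U(T)$ normalises $B$ and $T$, so it permutes the positive coroots and hence centralises $\lambda(k^*)$.

Let $x\in X^U$. Every point $\lambda(t)\cdot x$ is fixed by $U^0$ and by $N_U(T)$, so it lies in $X^U$. By Proposition~\ref{prop:limit}, these points have a limit $x'$ which is fixed by $H^0$. The point $x'$ lies in the same connected component of $X^U$ as $x$, and it is fixed by $H^0U=H$.
\end{proof}

\begin{rem}
Let $H$ be as in Corollary~\ref{cor:fixed} and let it act by automorphisms on an algebraic group $V$. Given 1-cocycles $\mu_1$ and $\mu_2$, apply the corollary to the action $h*v=\mu_2(h)(h\cdot v)\mu_1(h)^{-1}$. We find that the restriction map $H^1(H,V)\ra H^1(U,V)$ is injective. For $H$ connected and reductive and $V$ unipotent, injectivity is due to Stewart \cite{stewart}.
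\end{rem}

\section{Proof of main results}
\label{sec:mainproof}

Given $\rho_1,\rho_2\in\Hom(H,G)$, we let $H$ act on the affine variety $G$ by
\begin{equation}
\label{eqn:twist}
h*g=\rho_2(h)g\rho_1(h)^{-1}.
\end{equation}
A subgroup $K$ of $H$ fixes $g$ if and only if $g\cdot\rho_1$ and $\rho_2$ agree on $K$. In particular, if $\rho_1|_K=\rho_2|_K$ then the fixed point set of $K$ is $C_G(\rho_1(K))$.

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
We use the notation of Section~\ref{sec:fixed}, with $B\leq Q$. Let $\ovl Q$ be the image of $Q$ in $\ovl H$ and let $\Psi$ be the set of roots of $R_u(\ovl Q)$. Then $U_\Psi=R_u(Q)$. The group generated by the $G_\alpha$ for $\alpha\in\Psi$ is the group generated by $R_u(\ovl Q)$ and its opposite. It is normalised by the Levi subgroup of $\ovl Q$ containing $T$, so it is normal in $\ovl H$. By hypothesis it contains a root group from every simple factor, so it equals $\ovl H$. Thus $\Psi$ is generating.

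Apply Proposition~\ref{prop:limit} to the action (\ref{eqn:twist}) and the point $1$. We find that
$$ g=\lim_{t\to 0}\rho_2(\lambda_\Psi(t))\,\rho_1(\lambda_\Psi(t))^{-1} $$
exists and satisfies $g\cdot\rho_1=\rho_2$. Since $T$ normalises $R_u(Q)$, the curve $t\mapsto\lambda_\Psi(t)*1$ lies in $C_G(\rho_1(R_u(Q)))$. It passes through $1$, so $g$ lies in the identity component.
\end{proof}

For subgroups we use the action on a coset space, as in \cite[Sec.~4]{LM}.

\begin{proof}[Proof of Theorem~\ref{thm:subgp}]
We may replace $G$ with $N_G(R_u(M))$, which contains $H$ and $M$. Then $G/M$ is the quotient of $G/R_u(M)$ by a reductive subgroup, so it is affine \cite{rich}. The trivial coset is fixed by $U$, so $H$ fixes some coset $gM$ by Corollary~\ref{cor:fixed}. This means that $g^{-1}Hg\leq M$.

It follows that each of $H_1$ and $H_2$ contains a conjugate of the other. Comparing dimensions and numbers of components, we get $gH_1g^{-1}=H_2$ for some $g\in G$. Now $gUg^{-1}$ and $U$ are maximal unipotent subgroups of $H_2$, so we can multiply $g$ by an element of $H_2$ to make it normalise $U$.
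\end{proof}

For Theorem~\ref{thm:main} we need a counterexample for each finite group whose Sylow $p$-subgroups are not normal. The group $V$ below is an analogue over $k$ of Milnor's reduced free group, realised through its Magnus expansion \cite{milnor}.

\begin{prop}
\label{prop:nonnormal}
Let $p>0$ and let $F$ be a finite group with a non-normal Sylow $p$-subgroup $S$. There exist an algebraic group $G$ with $G^0$ unipotent and $G/G^0\cong F$, and representations $\rho_a\in\Hom(F,G)$ for $a\in k$, which all agree on $S$ and are pairwise non-conjugate under $G^0$. In particular, $(G,F)$ is not a K\"ulshammer pair.
\end{prop}

\begin{proof}
Set $\Omega=F/S$. Let $R$ be the free associative $k$-algebra on letters $e_i$ ($i\in\Omega$), modulo the ideal spanned by the words with a repeated letter. The remaining words form a finite basis of $R$. Write $c_w(g)$ for the coefficient of such a word $w$ in $g\in R$, and $c_i(g)$ for the coefficient of $e_i$. Let $V$ be the group of units generated by the one-parameter subgroups $\{1+ae_i\mid a\in k\}$. It is closed, connected and unipotent, and $F$ acts on it by permuting the letters. Each $c_i$ is a homomorphism from $V$ to the additive group of $k$.

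Consider the map from $R$ to the commutative algebra $k[e_i\mid i\in\Omega]/(e_i^2\mid i\in\Omega)$. It sends $g\in V$ to $\prod_i(1+c_i(g)e_i)$, as one sees by checking on generators. Comparing coefficients, we obtain
\begin{equation}
\label{eqn:shuffle}
\prod_{i\in I}c_i(g)=\sum_{w\in W(I)}c_w(g)\qquad(g\in V,\ I\subseteq\Omega),
\end{equation}
where $W(I)$ is the set of the $|I|!$ words obtained by ordering the $e_i$ with $i\in I$.

We claim that all the $c_i$ vanish on $V^F$. Since $S$ is not normal, it acts nontrivially on $\Omega$. Hence some $f\in S$ has an orbit $I$ of length exactly $p$. Every orbit of $\langle f\rangle$ on $W(I)$ then has length $p$. If $g\in V^F$, then $c_w(g)$ is constant on these orbits, so the right-hand side of (\ref{eqn:shuffle}) is zero. The $c_i(g)$ are all equal because $F$ is transitive on $\Omega$, and the claim follows.

The homomorphism $\epsilon=\sum_ic_i$ is $F$-invariant, so it extends to a homomorphism $V\rtimes F\ra k$ which is trivial on $F$. Let $G=V_0\rtimes F$ be the kernel, where $V_0=V\cap\ker\epsilon$. Let $o\in\Omega$ be the trivial coset and put $g_a=1+ae_o$, so that $\epsilon(g_a)=a$. Then $V\cong V_0\times k$ as varieties, so $V_0$ is connected and $G^0=V_0$. As $G$ is normal in $V\rtimes F$, we can define
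$$ \rho_a\colon F\ra G,\qquad \rho_a(f)=g_afg_a^{-1}. $$
These representations agree on $S$ because $S$ fixes $o$. If $v\cdot\rho_a=\rho_b$ with $v\in V_0$, then $g_b^{-1}vg_a\in V^F$. The claim gives $0=\epsilon(g_b^{-1}vg_a)=a-b$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part {\rm (a)}, {\rm (ii)} implies {\rm (i)}.} For the action (\ref{eqn:twist}), the fixed point set of $U$ is $C_G(\rho_1(U))$. By Corollary~\ref{cor:fixed}, its identity component contains an $H$-fixed point $g$. Then $g\cdot\rho_1=\rho_2$.

\smallskip
\emph{Part {\rm (b)}, {\rm (ii)} implies {\rm (i)}.} The group $H_1=H^0U$ is normal in $H$, and $F=H/H_1$ is finite of order invertible in $k$. By what we have just proved, applied to $H_1$, the extensions of $\sigma$ to $H$ all have conjugate restrictions to $H_1$. So it is enough to fix $\tau\in\Hom(H_1,G)$ and to show that its extensions to $H$ lie in finitely many conjugacy classes.

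Let $\Gamma=\{(h,\tau(h))\mid h\in H_1\}$, let $E$ be the normaliser of $\Gamma$ in $H\times G$, and let $C=1\times C_G(\tau(H_1))$. The kernel of the projection $E\ra F$ is $C\Gamma$, so the image of $C$ has finite index in the algebraic group $E/\Gamma$. By Theorem~\ref{thm:finite}(a), $C$ has finitely many orbits on $\Hom(F,E/\Gamma)$. An extension $\rho$ of $\tau$ gives an element $hH_1\mapsto(h,\rho(h))\Gamma$ of $\Hom(F,E/\Gamma)$. This assignment is $C$-equivariant, and it is injective because $\Gamma\cap(1\times G)=1$. Hence the extensions of $\tau$ form finitely many $C$-orbits.

\smallskip
\emph{Part {\rm (b)}, {\rm (i)} implies {\rm (ii)}.} If $H/H^0$ has a non-normal Sylow $p$-subgroup, then (i) fails by Propositions~\ref{prop:maxunipt} and \ref{prop:nonnormal}. Suppose that $H^0/R_u(H)$ is not semisimple. Then the identity component $S$ of $H'=H/[H^0,H^0]R_u(H)$ is a nontrivial torus. The image $U'$ of $U$ in $H'$ meets $S$ trivially, so it is finite and acts freely on $H'/S$. Put $n=|H':S|$. For a character $\chi$ of $S$, let $\rho_\chi\colon H'\ra\GL_n(k)$ be the induced representation. Its restriction to $U'$ is a free $kU'$-module of rank $n/|U'|$, whatever $\chi$ is. The weights of $S$ in $\rho_\chi$ are the finitely many $H'$-conjugates of $\chi$, so the $\rho_\chi$ lie in infinitely many conjugacy classes. Again (i) fails.

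\smallskip
\emph{Part {\rm (a)}, {\rm (i)} implies {\rm (ii)}.} By part (b), $H^0/R_u(H)$ is semisimple and $H^0U$ is normal in $H$. The regular representation of $H/H^0U$ agrees on $U$ with the trivial representation of the same degree. So (i) forces $H=H^0U$, and $H/H^0$ is a $p$-group.
\end{proof}

\section{Reductive groups in bad characteristic}
\label{sec:bad}

Throughout this section $G$ is simple and simply connected, and $(p,G)$ is one of the six pairs in the table below. Fix a maximal torus $T$ and a base $\Delta$ of the root system, numbered as in \cite{bourbaki}. Let $\theta$ be the highest root. The table specifies a simple root $\gamma$ whose coefficient in $\theta$ is $p$, and a subset $\Delta_K$ of $\Delta$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|l|c|l}
$p$ & $G$ & coefficients of $\theta$ & $\gamma$ & $\Delta_K$\\ \hline
2 & $G_2$ & $3,2$ & $\alpha_2$ & $\alpha_1$\\
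2 & $B_3$ & $1,2,2$ & $\alpha_2$ & $\alpha_1,\alpha_3$\\
2 & $D_4$ & $1,2,1,1$ & $\alpha_2$ & $\alpha_1,\alpha_3,\alpha_4$\\
3 & $F_4$ & $2,3,4,2$ & $\alpha_2$ & $\alpha_3,\alpha_4$\\
3 & $E_6$ & $1,2,2,3,2,1$ & $\alpha_4$ & $\alpha_1,\alpha_3,\alpha_5,\alpha_6$\\
5 & $E_8$ & $2,3,4,6,5,4,3,2$ & $\alpha_5$ & $\alpha_1,\alpha_2,\alpha_3,\alpha_4$
\end{tabular}
\end{center}

The roots whose $\gamma$-coefficient is divisible by $p$ form a closed subsystem with base $(\Delta\setminus\{\gamma\})\cup\{-\theta\}$. The extended Dynkin diagram shows that each of its components has type $A_{p-1}$, and that $-\theta$ is an end node of its component. Call that component $\Phi_A$. The union $\Phi_K$ of the other components has base $\Delta_K$. Let $A$ and $K$ be the corresponding semisimple subgroups. They commute with each other. Put $T_K=T\cap K$.

\begin{lem}
\label{lem:centraliser}
$C_G(T_K)=T_KA$.
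\end{lem}

\begin{proof}
Since $T=T_K(T\cap A)$, it is enough to show that any root $\beta$ orthogonal to $\Phi_K$ belongs to $\Phi_A$. Such a root lies in the rational span of $\Phi_A$. So $\beta=c\theta+\beta'$, where $c\in\mathbb Q$ and $\beta'$ is a rational combination of the roots in $\Delta\cap\Phi_A$. The $\gamma$-coefficient of $\beta$ is $pc$. By the table, some root of $\Delta_K$ has coefficient $m$ in $\theta$ with $m$ prime to $p$, and its coefficient in $\beta$ is $mc$. Both $pc$ and $mc$ are integers, so $c$ is an integer. Hence $\beta\in\Phi_A\cup\Phi_K$, and so $\beta\in\Phi_A$.
\end{proof}

Let $P=L\ltimes V$ be the standard maximal parabolic subgroup whose Levi factor $L$ has base $\Delta\setminus\{\gamma\}$. Both $A$ and $K$ are derived groups of Levi subgroups, so they are simply connected. Thus $K$ is a product of copies of $\SL_p(k)$ and $A\cong\SL_p(k)$. Since $\SL_p(k)$ has trivial centre, $A\cap K=1$.

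Write $E_{ij}$ for the matrix units. We identify $A$ with $\SL_p(k)$ in such a way that $U_\theta=1+kE_{1p}$ and the roots in $\Delta\cap\Phi_A$ are the simple roots of the upper left block $\SL_{p-1}(k)$. Then $[L,L]=K\times\SL_{p-1}(k)$. The groups $1+kE_{ip}$ for $i<p$ are the root groups with $\gamma$-coefficient $p$, so they are central in $V$.

For $a\in k$, define elements of $A$ by
$$ u_a=1+\sum_{i=1}^{p-2}E_{i,i+1}+aE_{p-1,p},\qquad z=1+E_{1p}. $$
These commute, and $u_a^p=z^p=1$. Moreover, $u_a=(1+aE_{p-1,p})u_0$ and
\begin{equation}
\label{eqn:invariant}
(u_a-1)^{p-1}=a(z-1).
\end{equation}
Let $s\in N_K(T_K)$ be the element given in each factor $\SL_p(k)$ by the permutation matrix of a $p$-cycle. This matrix has a single Jordan block. Hence $s$ has order $p$ and $su_0$ is a regular unipotent element of $L$.

For odd $p$ we need two published facts. Let $d=36$, $54$ and $200$ for $(p,G)=(3,F_4)$, $(3,E_6)$ and $(5,E_8)$, respectively.
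\begin{itemize}
\item[(F1)] If $g\in G$ and $g^p=1$, then the conjugacy class of $g$ has dimension at most $d$.
\item[(F2)] The $G$-class containing the regular unipotent elements of $L$ has dimension $d$.
\end{itemize}
The first is a case of Lawther's computation of the dimension of $\{g\mid g^r=1\}$ in an adjoint simple group, which is the same in all characteristics \cite{lawther}. (In characteristic 0 the maximum is attained by elements with connected centraliser of type $A_2\tilde A_2$, $A_2^3$ and $A_4^2$, respectively.) The classes in (F2) are those labelled $\tilde A_2A_1$, $A_2^2A_1$ and $A_4A_3$. Their centralisers have dimensions $16$, $24$ and $48$ by the tables in \cite[Ch.~22]{LS}.

\begin{lem}
\label{lem:fusion}
For every $a\in k$, the element $su_a$ is $V$-conjugate to $su_0$.
\end{lem}

\begin{proof}
First let $p=2$. Here we use the calculation of \cite[Sec.~2]{BMR_kuls} and \cite[Sec.~3]{uchiyamaD}. We have $u_0=1$ and $u_a\in U_\theta$. The element $s$ represents the product of the reflections in the roots of $\Delta_K$, and in all three cases this product sends $\gamma$ to $\theta-\gamma$. The roots $\gamma$ and $\theta-\gamma$ are long and form a base of a subsystem of type $A_2$. For $g\in U_\gamma$, put $g'=sgs^{-1}\in U_{\theta-\gamma}$ and $v=gg'$. Then $svs^{-1}=g'g$, so
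$$ vsv^{-1}=gg'g^{-1}g'^{-1}s. $$
If $g$ has parameter $t$, then the commutator on the right is the element of $U_\theta$ with parameter $ct^2$, for a constant $c\neq 0$. For a suitable $t$ it equals $u_a$.

Now let $p$ be odd. Choose a cocharacter $\lambda$ of $Z(L)$ with $P_\lambda=P$. Since $su_a\in Vsu_0$, we have $\lim_{t\to 0}\lambda(t)su_a\lambda(t)^{-1}=su_0$. So the class of $su_0$ lies in the closure of the class of $su_a$. The former has dimension $d$ by (F2), and the latter has dimension at most $d$ by (F1), as $(su_a)^p=1$. The two classes therefore coincide, and Theorem~\ref{thm:Ruconj} shows that $su_a$ and $su_0$ are $V$-conjugate.
\end{proof}

As in \cite{BMR_kuls}, we obtain an infinite family by adjoining an element that is central in $V$.

\begin{prop}
\label{prop:six}
There exist a finite group $H=(N\rtimes C_p)\times C_p$, with $N$ abelian of order prime to $p$, and pairwise non-conjugate representations $\rho_a\in\Hom(H,G)$ for $a\in k$, whose restrictions to a Sylow $p$-subgroup are all conjugate.
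\end{prop}

\begin{proof}
By Lemmas~\ref{lem:Levi} and \ref{lem:centraliser}, there is a finite characteristic subgroup $N$ of $T_K$, of order prime to $p$, with $C_G(N)=T_KA$. Let $H=(N\rtimes\langle s\rangle)\times\langle z\rangle$ and $U=\langle s\rangle\times\langle z\rangle$. Since $A$ commutes with $K$, the formulas
$$ \rho_a(n)=n\quad(n\in N),\qquad \rho_a(s)=su_a,\qquad \rho_a(z)=z $$
define a representation of $H$. The group $V$ centralises $z$, so $\rho_a|_U$ is conjugate to $\rho_0|_U$ by Lemma~\ref{lem:fusion}.

Suppose $g\cdot\rho_a=\rho_b$. Then $g$ centralises $N$, so $g=tm$ with $t\in T_K$ and $m\in A$. We obtain $mzm^{-1}=z$ and $(tst^{-1})(mu_am^{-1})=su_b$. As $K\cap A=1$, the second equation gives $mu_am^{-1}=u_b$. Conjugating the matrix identity (\ref{eqn:invariant}) by $m$, we find that $b(z-1)=a(z-1)$. Hence $a=b$.
\end{proof}

\section{Groups of type $G_2$ in characteristic 3}
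\label{sec:G2}

One bad characteristic case remains, and there the answer is positive.

\begin{thm}
\label{thm:G2}
Let $p=3$, let $G$ be simple of type $G_2$ and let $H$ be finite. Then $(G,H)$ is a K\"ulshammer pair.
\end{thm}

We keep these hypotheses until the theorem is proved. Like the treatment of $B_2$ in \cite[Sec.~7]{LM}, the proof takes place inside one maximal parabolic subgroup. This is possible because $G$ has a bijective endomorphism which swaps long and short root groups \cite[12.4]{carter}, and hence swaps the two classes of maximal parabolic subgroups. As $H$ is finite, composition with this map permutes the conjugacy classes in $\Hom(H,G)$.

Let $\alpha$ be the short simple root and $\beta$ the long one. Let $P=L\ltimes V$ be the standard parabolic subgroup with $[L,L]=G_\alpha$, and let $\pi\colon P\ra L$ be the projection. We have $L\cong\GL_2(k)$ and $G_\alpha\cong\SL_2(k)$. The root group $Z=U_{3\alpha+2\beta}$ is central in $V$ and is centralised by $G_\alpha$, and the torus $Z(L)$ acts on it nontrivially.

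The quotient $V/Z$ is an $L$-module with weights $\beta+i\alpha$ for $0\leq i\leq 3$ \cite{ABS}. The group $Z(L)$ acts on it by scalars, and $\alpha^\vee$ acts with weights $-3,-1,1,3$. Since $p=3$, it has two composition factors. As $G_\alpha$-modules, these are the natural module and its Frobenius twist. In particular, the central involution $\iota=\alpha^\vee(-1)$ of $L$ inverts $V/Z$.

Let $U$ be a Sylow $3$-subgroup of $H$.

\begin{lem}
\label{lem:average}
If $\rho_1,\rho_2\in\Hom(H,P)$ agree on $U$ and $\pi\circ\rho_1=\pi\circ\rho_2$, then they are $V$-conjugate.
\end{lem}

\begin{proof}
The group $V$ has nilpotency class at most 2 and its exponent is a power of 3. By Baer's construction \cite{baer}, the rule $x+y=xy[x,y]^{-1/2}$, where $[x,y]=xyx^{-1}y^{-1}$, makes $V$ into an abelian group of the same exponent. The commutator is biadditive and $xy=x+y+\frac12[x,y]$. So left translations and group automorphisms of $V$ are affine maps of $(V,+)$.

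The action (\ref{eqn:twist}) preserves $V$. Each $h\in H$ acts as conjugation by $\rho_1(h)$ followed by left translation by $\rho_2(h)\rho_1(h)^{-1}\in V$, so $H$ acts by affine maps. The subgroup $U$ fixes $1$ and has index prime to 3. Hence the average $v=|H:U|^{-1}\sum_{hU\in H/U}h*1$ is defined and is fixed by $H$. Then $v\cdot\rho_1=\rho_2$.
\end{proof}

Let $O$ be the largest normal $3$-subgroup of $H$, so that $O\leq U$. Let $H_0$ be the subgroup of $H$ generated by the $3$-elements.

\begin{lem}
\label{lem:structure}
Suppose $U$ is not normal in $H$. Let $\rho\in\Hom(H,P)$ be injective and put $\omega=\pi\circ\rho$.
\begin{itemize}
\item[(a)] $\omega(H_0)$ is an irreducible subgroup of $G_\alpha=\SL_2(k)$, and $\ker\omega=O$.
\item[(b)] $\iota\in\omega(H_0)$, and $\Hom(\omega(H_0),k)$ has dimension at most 1.
\item[(c)] If $\rho(O)\leq Z$, then $\rho$ is $V$-conjugate to a representation with image in $LZ$.
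\end{itemize}
\end{lem}

\begin{proof}
(a) The kernel of $\omega$ embeds in $V$, so it lies in $O$. Since $U$ is not normal, $H_0$ is not a $3$-group, and hence neither is $\omega(H_0)$. The latter group is generated by unipotent elements, so it lies in $G_\alpha$ but in no Borel subgroup of $G_\alpha$. It is therefore irreducible. An irreducible linear group has no nontrivial normal unipotent subgroup, so $\omega(O)=1$.

(b) By Dickson's classification \cite[Ch.~3, Thm.~6.17]{suzuki}, a finite irreducible subgroup of $\SL_2(k)$ generated by $3$-elements is isomorphic to $\SL_2(3^n)$ for some $n\geq 1$ or to $\SL_2(5)$. These groups have even order, and $\iota$ is the only involution in $\SL_2(k)$. They are all perfect except $\SL_2(3)$, whose abelianisation is $C_3$.

(c) As $O$ has odd order, there is an involution $t\in H$ with $\omega(t)=\iota$. Then $\rho(t)$ is a semisimple element of the connected solvable group $Z(L)V$. After conjugating by an element of $V$, we may assume that $\rho(t)=\iota$. Let $h\in H$ and write $\rho(h)=v\omega(h)$ with $v\in V$. We have $[h,t]\in O$, so $[v,\iota]=\rho([h,t])\in Z$. But $[v,\iota]\equiv v^2$ modulo $Z$, so $v\in Z$.
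\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G2}]
Fix $\sigma\in\Hom(U,G)$. By induction on $|H|$, applied to the finitely many proper quotients of $H$, it is enough to show that the set $\mathcal C$ of injective extensions of $\sigma$ meets finitely many conjugacy classes. By Theorem~\ref{thm:main}(b), we may assume that $U$ is not normal in $H$. If $\rho\in\Hom(H,P)$ is injective, then $\pi\circ\rho$ is an irreducible representation in $\GL_2(k)$ by Lemma~\ref{lem:structure}(a). So there are only finitely many possibilities for $\pi\circ\rho$ up to $L$-conjugacy.

\smallskip
\emph{Case 1: $O=1$.} By Theorem~\ref{thm:finite}(b) and the symmetry between the two classes of maximal parabolic subgroups, it suffices to show that the injective elements of $\Hom(H,P)$ form finitely many $P$-classes. We may fix $\omega=\pi\circ\rho$, which is injective. By Lemma~\ref{lem:structure}(c), we may assume that $\rho(h)=\mu(h)\omega(h)$ for a 1-cocycle $\mu$ with values in the one-dimensional $H$-module $Z$. Cohomologous cocycles give $Z$-conjugate representations.

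The index of $H_0$ in $H$ is prime to 3 and $H_0$ acts trivially on $Z$, so $H^1(H,Z)$ embeds in $\Hom(H_0,k)$. This has dimension at most 1 by Lemma~\ref{lem:structure}(b). Conjugation by $Z(L)$ fixes $\omega$ and multiplies $\mu$ by an arbitrary nonzero scalar. Hence each $\omega$ gives rise to at most two $P$-classes.

\smallskip
\emph{Case 2: $O\neq 1$.} We may assume that $\mathcal C$ is nonempty, so $\sigma(O)\neq 1$. The image of every $\rho\in\mathcal C$ normalises $\sigma(O)$. By the Borel--Tits theorem \cite[30.3]{hum}, $N_G(\sigma(O))$ lies in a maximal parabolic subgroup, which we may take to be $P$. Let $\rho_1,\rho_2\in\mathcal C$ and put $\omega_i=\pi\circ\rho_i$. It is enough to show that if $\omega_2=l\cdot\omega_1$ for some $l\in L$, then $\rho_1$ and $\rho_2$ are conjugate. Since $L=Z(L)G_\alpha$, we can take $l\in G_\alpha$. Note that $l$ centralises $\omega_1(U)$, because $\omega_1$ and $\omega_2$ agree on $U$.

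Suppose first that $\sigma(O)\leq Z$. By Lemma~\ref{lem:structure}(c), we can conjugate $\rho_1$, $\rho_2$ and $\sigma$ by a common element of $V$ so that $\rho_1(H)\leq LZ$. This does not change $\omega_1$ or $\omega_2$. Now $\sigma(U)\leq\omega_1(U)Z$, so $l$ centralises $\sigma(U)$. Thus $l\cdot\rho_1$ and $\rho_2$ agree on $U$ and have the same projection to $L$. They are conjugate by Lemma~\ref{lem:average}.

Now suppose that $\sigma(O)\not\leq Z$. Let $Z=V_0<V_1<V_2=V$ be the preimage of a composition series of $V/Z$. Choose $j\geq 1$ minimal with $\sigma(O)\leq V_j$, and set $E=V_j/V_{j-1}$. Then $\sigma$ induces a nonzero homomorphism $f\colon O\ra E$. Both $\rho_1$ and $\rho_2$ extend $\sigma|_O$, so
$$ \omega_1(h)\cdot f(x)=f(hxh^{-1})=\omega_2(h)\cdot f(x)\qquad(h\in H,\ x\in O). $$
By Lemma~\ref{lem:structure}(a), $\omega_1(H)$ acts irreducibly on $E$, so $f(O)$ spans $E$. Hence $\omega_1(h)$ and $\omega_2(h)$ act in the same way on $E$ for every $h$. By Schur's Lemma, $l$ acts on $E$ as a scalar. It follows that $l\in\{1,\iota\}$, so $\omega_1=\omega_2$. Lemma~\ref{lem:average} again shows that $\rho_1$ and $\rho_2$ are conjugate.
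\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reductive}]
Conditions (i) and (ii) are equivalent by Proposition~\ref{prop:tofinite}.

Suppose (iii) holds, and let $H$ be finite. The adjoint group of $G$ is a direct product of simple groups, each of which forms a K\"ulshammer pair with $H$. This is \cite[I.5, Thm.~3]{slodowy} when $p$ is good, \cite[Thm.~7.1]{LM} for type $B_2$, and Theorem~\ref{thm:G2} for type $G_2$ with $p=3$. So the adjoint group forms a K\"ulshammer pair with $H$, and by Lemma~\ref{lem:central} the same is true of $G$. This proves (ii).

Suppose (iii) fails. Then the Dynkin diagram of $G$ has a subdiagram of type $G_2$, $B_3$, $C_3$ or $D_4$ with $p=2$, or of type $F_4$ or $E_6$ with $p=3$, or of type $E_8$ with $p=5$. Let $M$ be the corresponding Levi subgroup and put $S=Z(M)^0$, so that $M=C_G(S)$. There is an isogeny onto $[M,M]$ from one of the six groups $G_0$ of Section~\ref{sec:bad}; for type $C_3$ we use the exceptional isogeny from type $B_3$. This gives a surjective homomorphism $G_0\times S\ra M$ whose kernel is finite, and hence central.

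Take $H$ and $\rho_a\in\Hom(H,G_0)$ from Proposition~\ref{prop:six}. By Lemma~\ref{lem:central}, the images of the $\rho_a$ in $\Hom(H,M)$ lie in infinitely many $M$-classes. By Lemma~\ref{lem:Levi}, they extend to representations of $H\times N'$ lying in infinitely many $G$-classes, where $N'$ is finite and abelian of order prime to $p$. The restrictions of these to a Sylow $p$-subgroup are still all conjugate. So (ii) fails for $H\times N'$, which is a group of the stated form.
\end{proof}

\begin{rem}
Theorems~\ref{thm:main} and \ref{thm:reductive} each fix one of the two groups and let the other vary. They do not classify the individual K\"ulshammer pairs. Nor have we determined which non-connected or non-reductive groups $G$ have the K\"ulshammer property.
\end{rem}

\begin{thebibliography}{00}

\bibitem{ABS}
H.~Azad, M.~Barry, G.~Seitz,
\emph{On the structure of parabolic subgroups},
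Comm.\ Algebra \textbf{18} (1990), 551--562.

\bibitem{baer}
R.~Baer,
\emph{Groups with abelian central quotient group},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{44} (1938), 357--386.

\bibitem{BMR}
M.~Bate, B.~Martin, G.~R\"ohrle,
\emph{A geometric approach to complete reducibility},
Invent.\ Math.\ \textbf{161} (2005), 177--218.

\bibitem{BMR_kuls}
M.~Bate, B.~Martin, G.~R\"ohrle,
\emph{On a question of K\"ulshammer for representations of finite groups in reductive groups},
Israel J.\ Math.\ \textbf{214} (2016), 463--470.

\bibitem{BMRT}
M.~Bate, B.~Martin, G.~R\"ohrle, R.~Tange,
\emph{Closed orbits and uniform $S$-instability in geometric invariant theory},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{365} (2013), 3643--3673.

\bibitem{BB}
F.~Bien, A.~Borel,
\emph{Sous-groupes \'epimorphiques des groupes lin\'eaires alg\'ebriques I},
C.~R.\ Acad.\ Sci.\ Paris S\'er.~I Math.\ \textbf{315} (1992), 649--653.

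\bibitem{bourbaki}
N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6},
Hermann, Paris, 1968.

\bibitem{carter}
R.W.~Carter,
\emph{Simple groups of Lie type},
Wiley, London, 1972.

\bibitem{cram}
G.-M.~Cram,
\emph{On a question of K\"ulshammer about algebraic group actions: an example},
appendix to \cite{slodowy}, 346--348.

\bibitem{hum}
J.E.~Humphreys,
\emph{Linear algebraic groups},
Springer-Verlag, New York, 1975.

\bibitem{kuls}
B.~K\"ulshammer,
\emph{Donovan's conjecture, crossed products and algebraic group actions},
Israel J.\ Math.\ \textbf{92} (1995), 295--306.

\bibitem{lawther}
R.~Lawther,
\emph{Elements of specified order in simple algebraic groups},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{357} (2005), 221--245.

\bibitem{LS}
M.W.~Liebeck, G.M.~Seitz,
\emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras},
Mathematical Surveys and Monographs \textbf{180}, Amer.\ Math.\ Soc., Providence, RI, 2012.

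\bibitem{LM}
D.~Lond, B.~Martin,
\emph{On a question of K\"ulshammer for homomorphisms of algebraic groups},
J.\ Algebra \textbf{497} (2018), 164--198; arXiv:1610.09665.

\bibitem{milnor}
J.~Milnor,
\emph{Link groups},
Ann.\ of Math.\ \textbf{59} (1954), 177--195.

\bibitem{rich}
R.W.~Richardson,
\emph{Affine coset spaces of reductive algebraic groups},
Bull.\ London Math.\ Soc.\ \textbf{9} (1977), 38--41.

\bibitem{slodowy}
P.~Slodowy,
\emph{Two notes on a finiteness problem in the representation theory of finite groups},
in: Algebraic groups and Lie groups, Austral.\ Math.\ Soc.\ Lect.\ Ser.\ \textbf{9},
Cambridge Univ.\ Press, Cambridge, 1997, 331--348.

\bibitem{stewart}
D.I.~Stewart,
\emph{On unipotent algebraic $G$-groups and 1-cohomology},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{365} (2013), 6343--6365.

\bibitem{suzuki}
M.~Suzuki,
\emph{Group theory I},
Springer-Verlag, Berlin, 1982.

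\bibitem{uchiyamaE}
T.~Uchiyama,
\emph{Non-separability and complete reducibility: $E_n$ examples with an application to a question of K\"ulshammer},
arXiv:1510.00997.

\bibitem{uchiyamaD}
T.~Uchiyama,
\emph{Complete reducibility, K\"ulshammer's question, conjugacy classes: a $D_4$ example},
arXiv:1703.00103.

\end{thebibliography}

\end{document}
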